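\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\large\bf The Froggatt--Nielsen Parameter\\ as an Anomalous Dimension}

\vskip 0.2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the Froggatt--Nielsen expansion parameter
$\epsilon\sim\langle\vp\rangle/M_F$ in a class of renormalizable
supersymmetric theories. The field that breaks supersymmetry also gives mass
to the heavy vector-like generations, and the flavon has no self-interactions.
The flavon then acquires a quartic coupling at one loop, but a mass only at
two loops, where the standard model gauge interactions drive its square
negative. We find the minimum in closed form for an arbitrary heavy sector
with a U(1) flavor symmetry. In the simplest case
$\epsilon^2=-d\ln\beta/d\ln\mu$, where $\beta$ is the flavon Yukawa coupling.
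For a color triplet with small Yukawa couplings this is $4\alpha_s/3\pi$. At a
conformal fixed point, $\epsilon^2=(2-\Delta)/(3-\Delta)$ to all orders in the
gauge coupling, where $\Delta$ is the dimension of the operator that the
flavon multiplies. No mass scale enters these results, so the flavor scale is
no longer tied to the superpartner masses, as it was in earlier radiative
schemes. We give a model with a single dynamical scale and
$M_F\approx10^{13}$ GeV.
\end{abstract}

\section{Introduction}

The Froggatt--Nielsen (FN) mechanism \cite{FN} involves two mass scales. One
is the mass $M_F$ of a set of vector-like generations $F,\bar F$. The other is
the vacuum expectation value (vev) of a flavon $\vp$, which mixes them with
the light generations $f$. The quark and lepton masses measure only the ratio
$\epsilon$ of these scales. A theory of the fermion mass hierarchy must
therefore explain why this ratio is small.

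Arkani-Hamed, Carone, Hall and Murayama \cite{ACHM} derived both scales from
the scale of dynamical supersymmetry breaking, through a cascade of loops,
\begin{equation}
\Lambda_{SSB}\to M_F\to\langle\vp\rangle\,,\qquad
\langle\vp\rangle/M_F\approx c/16\pi^2\,.
\label{old}
\end{equation}
This result has two limitations. First, $c$ is a product of powers of many
unknown superpotential couplings, and may lie anywhere between $1/10$ and
$10$. Second, the diagrams that give a mass to the flavon also give
flavor-dependent masses to the sfermions, and these grow with $M_F$. The
flavor scale is thus tied to the superpartner masses. For TeV squarks it is
fixed near 10 TeV, where it was only marginally consistent with the flavor
data of 1996, and a list of restrictions on the flavor model follows.

In this paper we remove the second limitation and replace $c$ by a quantity
that is controlled by the measured gauge couplings. Consider
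\begin{equation}
W=\xi X+\alpha X\bar FF+\beta\vp\bar Ff\,.
\label{simple}
\end{equation}
The field $X$ both breaks supersymmetry and sets $M_F=\alpha\langle X\rangle$.
The flavon is a flat direction, and its potential is $|F_X|^2$ times a
function of $\epsilon=|\beta\vp/\alpha X|$. The position of the minimum cannot
depend on $F_X$. One might expect it to lie at $\epsilon=0$ or $\epsilon\sim1$.
However, scale invariance forbids a term of order $\epsilon^2$, so such a term
needs a running coupling and costs an extra loop. The term of order
$\epsilon^4$ is not suppressed in this way. Balancing the two gives
\begin{equation}
\epsilon^2=-\frac{d\ln\beta}{d\ln\mu}\bigg|_{\mu=M_F}
=\sum_a\frac{C_ag_a^2}{4\pi^2}-(\mbox{positive Yukawa terms})\,,
\label{main}
\end{equation}
where $C_a$ are the quadratic Casimirs of $f$. Flavor is broken by the gauge
interactions of the quarks and leptons themselves, and the natural size of
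$\epsilon$ is $0.1$--$0.3$.

Section 2 reviews earlier mechanisms and the results that we borrow. In
Section 3 we derive the generalization of (\ref{main}) to an arbitrary FN
sector, Eq.~(\ref{ratio}), and an all-orders version, Eq.~(\ref{cft}). We then
construct a model in which every scale comes from one strong gauge group.
Section 4 gives a numerical example and estimates its flavor violation.
Section 5 lists the conditions on our framework and what it leaves unexplained.

\section{Small Expansion Parameters in Supersymmetric Models}

Three earlier lines of work bear on the size of $\epsilon$.

{\em I. Anomalous U(1).} A string-induced Fayet--Iliopoulos term gives
$\langle\vp\rangle^2/M_{Pl}^2\sim g^2\,\Tr Q/192\pi^2$ \cite{anom}. Here too
$\epsilon^2$ is a loop factor, independent of supersymmetry breaking. But the
flavor scale is the Planck scale, the coefficient depends on the whole string
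spectrum, and the $D$-term generally splits the sfermions by an amount
comparable to the soft masses \cite{DPS}.

{\em II. Radiative cascades.} Besides Ref.~\cite{ACHM}, these include the
models of Ref.~\cite{Kaplan}, in which one U(1) serves as both flavor symmetry
and messenger. They are renormalizable, but the flavon vevs are set by
supersymmetry-breaking masses and by additional superpotential couplings. The
sfermions are far from degenerate in Ref.~\cite{Kaplan}, and the first two
generations must be made heavy. (The recent chain models of Ref.~\cite{AFHM}
address the complementary question of how low $M_F$ can be.)

{\em III. Singlets that mix messengers.} It is known that such a singlet gets
no one-loop mass at leading order if all messenger masses come from one field
\cite{DGP}. Its two-loop mass follows from wave function renormalization
\cite{GR,ES}. In the context of axions, the one-loop potential for a triangular
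$2\times2$ mass matrix was studied in Refs.~\cite{CDFU,FOU}. It starts with a
positive quartic, so that at this order the symmetry stays unbroken.

The work closest to ours is that of Jeong and Yamaguchi \cite{JY}. They
stabilize a saxion by balancing its two-loop mass against logarithmic running
below the messenger scale, including a term quartic in the saxion. In their
model the saxion also gives mass to a second vector-like pair. The ratio of
scales depends on that additional coupling and varies over several decades, up
to values close to the messenger scale.

The vanishing one-loop mass and the two-loop mass are thus known ingredients,
and the idea of balancing different loop orders goes back to Coleman and
Weinberg \cite{CW}. To our knowledge the following are new: the result
(\ref{main}) and its general form (\ref{ratio}), the all-orders result
(\ref{cft}), and their use to fix the fermion mass hierarchy.

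\section{Framework}

\subsection{Constraints on the Flavor Sector}

The flavor symmetry is a global U(1), under which $\vp$ has charge $-1$ and
$X$ is neutral. Let $\psi$ denote the fields $F$ and $f$ together. The
superpotential is
\begin{equation}
W=\xi X+\bar F\,(XA+\vp B)\,\psi+\ldots\,,
\label{W}
\end{equation}
where $A$ and $B$ are rectangular matrices of couplings. Traces over them
include gauge indices. The dots stand for other cubic couplings, such as those
of the Higgs doublets. We make three assumptions.

({\em i}) $A$ has maximal rank. Every $\bar F$ is then heavy for $X\neq0$, and
the massless components of $\psi$ are the three chiral generations.

({\em ii}) The flavon appears in $W$ only through $B$. Self-couplings of $\vp$
are forbidden by the U(1).

({\em iii}) At $\xi=0$ the field $X$ is a flat direction, and all heavy masses
are proportional to it. At $\vp=0$, its potential $V_0(X)$ has a nondegenerate
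minimum at which
\begin{equation}
\Lambda_F\equiv|F_X/X|\ll M_F\,.
\end{equation}

We realize ({\em iii}) in Section 3.5. It reverses a choice made in
Ref.~\cite{ACHM}, where the field that sets $M_F$ had to be shielded from
acquiring an $F$ component. Here the $F$ component is essential, and it is
harmless because $X$ is large. All fields with standard model charges are set
to zero. The masses that hold the sfermions there are supplied in Section 3.6.

We work in perturbation theory and to leading order in $\Lambda_F/M_F$. Loops
are counted by a formal parameter $\hbar$. Our convention for anomalous
dimensions is $\gamma=-\frac12\,d\ln Z/d\ln\mu$, so that a Yukawa coupling runs
with the sum of the $\gamma$'s of its three fields.

\subsection{The Flavon Potential}

Integrate out the heavy fields at $\xi=0$. This gives a K\"ahler potential
$K(X,\vp)$, and to order $|\xi|^2$ the scalar potential is
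\begin{equation}
V=\frac{|\xi|^2}{\cal D}\,,\qquad
{\cal D}=K_{X\bar X}-\frac{|K_{X\bar\vp}|^2}{K_{\vp\bar\vp}}\,.
\label{V}
\end{equation}
The flavor U(1) and the $R$ symmetry of the cubic superpotential imply that
$K$ depends only on $|X|$ and $|\vp|$. By ({\em i}) and ({\em ii}), no field
gets its mass from $\vp$ alone, and $X$ and $\vp$ have only irrelevant
couplings to the light fields. Hence $K$ has no infrared logarithms and can be
expanded as
\begin{equation}
K=|X|^2\sum_{j\ge0}k_j(L)\,u^j\,,\qquad u=|\vp/X|^2\,,\quad L=\ln|X|^2\,.
\end{equation}
Since $K$ is independent of the renormalization scale, we may evaluate it at
$\mu\sim M_F\propto|X|$, as in Ref.~\cite{GR}. This gives
\begin{equation}
k_j=Z_X\,(Z_\vp/Z_X)^j\,\kappa_j\,,
\label{kj}
\end{equation}
where the $Z$'s are taken at this scale and each $\kappa_j$ is a function of
the running couplings there. The coefficients $\kappa_0$ and $\kappa_1$ start
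at tree level, with $\kappa_1=1+O(\hbar)$, while $\kappa_j=O(\hbar)$ for
$j\ge2$. Every derivative with respect to $L$ acts on a running quantity and
costs one power of $\hbar$.

The components of the metric are
\begin{align}
K_{X\bar X}&=\sum_ju^j(\partial_L+1-j)^2k_j\,,\qquad
K_{\vp\bar\vp}=\sum_jj^2u^{j-1}k_j\,,\nonumber\\
K_{X\bar\vp}&=\frac{\vp}{X}\sum_jj\,u^{j-1}(\partial_L+1-j)k_j\,.
\end{align}
The factor $1-j$ vanishes for $j=1$, and this is the origin of the hierarchy.
Substituting into (\ref{V}),
\begin{equation}
{\cal D}=(\partial_L+1)^2k_0+u\,k_1\,\partial_L^2\ln k_1+u^2k_2
+O(\hbar^2u^2,\hbar u^3)\,.
\label{D}
\end{equation}
The term linear in $u$ is of order $\hbar^2$, while the quadratic term is of
order $\hbar$.

Both coefficients follow from one-loop data. From (\ref{kj}) and
$\gamma_\vp=\Tr BB^\dagger/16\pi^2$,
\begin{equation}
\partial_L^2\ln k_1=-\frac12\frac{d\gamma_\vp}{d\ln\mu}+O(\hbar^3)
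=\frac{r}{16\pi^2}+O(\hbar^3)\,,\qquad
r\equiv-\frac12\frac{d\,\Tr BB^\dagger}{d\ln\mu}\,.
\label{r}
\end{equation}
The finite threshold factor $\kappa_1$ contributes only at $O(\hbar^3)$. In the
Appendix we show that $\kappa_2=-q/32\pi^2$, where
\begin{equation}
q=\int_0^\infty ds\left[s^2\,\Tr(GB\tilde GB^\dagger)^2
-2s\,\Tr(GE\tilde GE^\dagger)\right]
\label{q}
\end{equation}
and
\begin{equation}
G=(s+AA^\dagger)^{-1},\qquad\tilde G=(s+A^\dagger A)^{-1},\qquad
E=BA^\dagger GB\,.
\end{equation}
From here on, fields and couplings are canonically normalized at $M_F$.
Equations (\ref{V}) and (\ref{D}) give
\begin{equation}
V=V_0(X)+\frac{\Lambda_F^2}{32\pi^2}
\left[q\,\frac{|\vp|^4}{|X|^2}-2r\,|\vp|^2\right].
\label{pot}
\end{equation}
If $q$ and $r$ are positive, the flavor symmetry is broken, with
\begin{equation}
\boxed{\ \left|\frac{\langle\vp\rangle}{\langle X\rangle}\right|^2
=\frac rq\,\big[1+O(\hbar)\big]\ }
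\label{ratio}
\end{equation}
This is our main result. The scales $\xi$, $\Lambda_F$ and $M_F$ have dropped
out, except as the scale at which the couplings are evaluated. So has the
mechanism that stabilizes $X$.

The expansion is self-consistent. At the minimum $u=O(\hbar)$, so both terms
kept in (\ref{pot}) are of order $\hbar^3$. The omitted terms are of order
$\hbar^3u$, $\hbar^2u^2$ and $\hbar u^3$, all of which are $O(\hbar^4)$.

We must also check stability when $X$ is allowed to move. Set $u=\hbar v$ and
$\tau=\hbar L$, so that the running couplings are smooth functions of $\tau$.
Then
\begin{equation}
V=V_0(\tau)+\hbar^3U(v,\tau)+O(\hbar^4)\,,
\end{equation}
where $U$ is quadratic in $v$. At $\hbar=0$ the equations $\partial_\tau V=0$
and $\hbar^{-3}\partial_vV=0$ have a triangular Jacobian. Its diagonal entries
are $V_0''>0$ and $U_{vv}\propto q>0$, so the solution persists at higher
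orders. The Hessian has positive diagonal entries and determinant
$\hbar^3V_0''U_{vv}+O(\hbar^4)>0$. The vacuum is therefore a local minimum in
$|X|$ and $|\vp|$.

Two limits of (\ref{pot}) can be compared with the literature. The mass term
agrees with Eq.~(2.4) of Ref.~\cite{JY} when their additional coupling is
turned off. For a triangular $2\times2$ mass matrix, (\ref{q}) reproduces the
quartic term in Appendix A.1.1 of Ref.~\cite{FOU}.

\subsection{The Size of the Hierarchy}

A light field $f$ of charge $n$ reaches the neutral Higgs doublets through a
chain of $n$ links,
\begin{equation}
W=\sum_{k=1}^n\bar F_k\,(\alpha_kXF_k+\beta_k\vp F_{k+1})\,,\qquad
F_{n+1}\equiv f\,,
\label{chain}
\end{equation}
where $F_k$ has charge $k-1$. We take the couplings real and positive. The
massless mode has a component $\prod_k\epsilon_k$ along $F_1$, with
$\epsilon_k=|\beta_k\vp/\alpha_kX|$, and its Yukawa couplings are suppressed by
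this factor.

Let $d$ be the dimension of the gauge representation of a chain. Then
\begin{equation}
r=\sum_{\rm links}d\,\beta_k^2\,\eta_k\,,\qquad
\eta_k\equiv-\frac{d\ln\beta_k}{d\ln\mu}\,,
\end{equation}
and the one-loop anomalous dimensions give
\begin{equation}
16\pi^2\eta_k=4\sum_aC_ag_a^2-\Tr BB^\dagger
-(\alpha_k^2+\alpha_{k+1}^2+2\beta_k^2)\,,
\label{eta}
\end{equation}
with $\alpha_{n+1}=0$. The Higgs couplings of the neutral fields $F_1$,
including the top Yukawa coupling, do not appear, because $F_1$ belongs to no
link. Any further Yukawa coupling of the link fields, such as $\bar F\bar FH$,
would lower $\eta_k$, and we omit these. Without gauge interactions $r$ is
negative and flavor is unbroken.

For a chain with equal couplings $\alpha,\beta$ on every link, the Appendix
gives
\begin{equation}
q=d\,\omega_n\frac{\beta^4}{\alpha^2}\,,\qquad
\omega_1=1\,,\qquad\omega_n=\frac13\quad(n\ge2)\,.
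\label{omega}
\end{equation}
Contributions from different chains add. Thus $q$ is positive for such chains
of any length, and by continuity for all nearby matrices $A$ and $B$. It need
not be positive for long chains with very unequal couplings.

For a single link, (\ref{ratio}) becomes
$\epsilon^2=(\beta^2/\alpha^2)\,r/q=\eta$, which is Eq.~(\ref{main}). The
explicit factors of $\alpha$, $\beta$ and $d$ have cancelled. If all chains
share the same $\alpha$ and $\beta$,
\begin{equation}
\epsilon^2=\frac{\sum_{\rm links}d\,\eta}{\sum_{\rm chains}d\,\omega_n}\,.
\label{uniform}
\end{equation}
Dropping the Yukawa terms in (\ref{eta}) gives an upper bound that depends
only on gauge couplings and integers. The bound is approached when the Yukawa
couplings are small.

Table 1 gives examples. We set the three gauge couplings equal, and use the
fact that $\sum_aC_a$ averages to $9/5$ over the standard model components of a
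${\bf10}$ of SU(5), and to $6/5$ over a $\bar{\bf5}$. In the last row,
$\alpha=\beta=0.13$ lowers $\epsilon$ to $0.22$. We do not claim to predict the
Cabibbo angle, but its order of magnitude needs no small input.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}\hline
FN sector & $\epsilon^2_{\max}\big/(g^2/4\pi^2)$ & $\epsilon_{\max}$\\ \hline
one link, color triplet (QCD only) & $4/3$ & 0.13\\
one link in the ${\bf10}$ & $9/5$ & 0.15\\
charges ${\bf10}$: $(2,1,0)$, $\bar{\bf5}$: $(1,1,1)$ & $216/85$ & 0.18\\
charges ${\bf10}$: $(3,2,0)$, $\bar{\bf5}$: $(2,1,1)$ & $342/55$ & 0.28\\ \hline
\end{tabular}
\end{center}
\caption{The expansion parameter for common $\alpha$ and $\beta$, in the limit
of small Yukawa couplings. The last column uses $g^2=1/2$.}
\end{table}

\subsection{A Single Link to All Orders}

There is a second derivation of (\ref{main}) that does not expand in the gauge
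coupling. Take the theory (\ref{simple}) to lowest order in $\alpha$ and
$\beta$, at fixed $\alpha X$ and $\beta\vp$, with no other Yukawa couplings.
We hold $X$ fixed and keep the charged fields at the origin. The gauge theory
has an SU(2) symmetry that rotates $F$ into $f$, and the sources
$(\alpha X,\beta\vp)$ form a doublet. There is no holomorphic invariant of one
doublet, so no superpotential is generated. The K\"ahler potential is
\begin{equation}
K=|X|^2+|\vp|^2+{\cal K}(\rho)\,,\qquad
\rho=|\alpha X|^2+|\beta\vp|^2=|\alpha X|^2(1+\epsilon^2)\,.
\end{equation}
To first order in ${\cal K}$, Eq.~(\ref{V}) gives
$V=|\xi|^2\,[1-\alpha^2({\cal K}'+|\alpha X|^2{\cal K}'')]$. Therefore
\begin{equation}
\frac{\partial V}{\partial|\beta\vp|^2}
=-|\alpha\xi|^2\,{\cal K}''\;\frac{\epsilon^2-t(\rho)}{1+\epsilon^2}\,,
\qquad t(\rho)\equiv-\frac{d\ln|\rho\,{\cal K}''|}{d\ln\rho}\,.
\label{slope}
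\end{equation}
At weak coupling, $\rho\,{\cal K}''$ is $-d/16\pi^2$ times the running factor
$\beta^2(\sqrt\rho)/\beta^2(\mu)$. Then $t=-d\ln\beta/d\ln\mu$, in agreement
with (\ref{main}).

Now suppose that the gauge theory is at a superconformal fixed point, where
${\cal O}=\bar Ff$ has dimension $\Delta<2$. The sources have dimension
$3-\Delta$ and ${\cal K}$ has dimension 2. Apart from a term linear in $\rho$,
which renormalizes the kinetic terms, this fixes
\begin{equation}
{\cal K}=c_0\,\rho^{\,p}\,,\qquad p=\frac1{3-\Delta}<1\,,
\end{equation}
and so $t=1-p$.

The sign of $c_0$ is also fixed. At $\vp=0$, a constant $F_\vp$ is a source for
${\cal O}$, so ${\cal K}'=\int d^4x\,\langle{\cal O}(x){\cal O}^\dagger(0)\rangle$
in Euclidean space. The integral converges at short distance because
$\Delta<2$. It converges at long distance provided that states carrying the
conserved number of the heavy field $F$ are massive, which we assume.
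Reflection positivity then gives ${\cal K}'>0$. Hence $c_0>0$ and
${\cal K}''<0$.

By (\ref{slope}), the potential falls for $\epsilon^2<t$ and rises for
$\epsilon^2>t$. Its only minimum in $|\vp|$ is at
\begin{equation}
\epsilon^2=\frac{2-\Delta}{3-\Delta}\,.
\label{cft}
\end{equation}
The unitarity bound $\Delta\ge1$ implies $\epsilon^2\le1/2$, however strong the
gauge coupling. For SU($N_c$) with $N_f$ flavors and $3N_c/2+1<N_f<3N_c$, one
has $\Delta=3(N_f-N_c)/N_f$ \cite{Seiberg}, and so $\epsilon^2=1-N_f/3N_c$. In
the rest of the paper we use only the weakly coupled case.

\subsection{The Supersymmetry Breaking Sector}

We obtain both $\xi$ and a large $\langle X\rangle$ from Witten's inverted
hierarchy \cite{Witten}, using the construction of Dimopoulos, Dvali and
Rattazzi \cite{DDR}. Since the FN fields contribute to the running of $X$, we
must verify that the minimum survives in their presence.

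Introduce a strong group SU(2)$_S$ with two flavors $Q,\bar Q$ and dynamical
scale $\Lambda$. Introduce also a weak group SU(2)$_B$ with a triplet $T$, and
a singlet $I$. The superpotential is
\begin{equation}
W_X=\lambda X\bar QQ+\tfrac12I\,(aX^2-b\,T^iT^i)\,.
\end{equation}
There is a flat direction with $I=0$ and $bT^2=aX^2$. For
$\lambda X\gg\Lambda$ the $Q$'s decouple, and gaugino condensation gives
$W=2\lambda\Lambda^2X$. This is the term $\xi X$. The potential at leading
order is \cite{DDR,AM}
\begin{equation}
V_0=\frac{|\xi|^2}{Z_X+|a_0/b_0|\,Z_T}\,,
\end{equation}
where $a_0,b_0$ are the holomorphic couplings and the $Z$'s are evaluated at
$\mu\sim|X|$. The term in $Z_T$ changes only $k_0$, so Section 3.2 applies as
it stands.

Write $\hat\gamma=16\pi^2\gamma$ and $\sigma=4\lambda^2+\Tr AA^\dagger$. Then
\begin{equation}
\hat\gamma_X=\sigma+a^2\,,\qquad\hat\gamma_T=b^2-4g_B^2\,,\qquad
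\hat\gamma_I=\tfrac12(a^2+3b^2)\,.
\end{equation}
The running couplings obey $a/b=|a_0/b_0|Z_T/Z_X$, so that
\begin{equation}
\frac{d\ln V_0}{d\ln|X|}=\frac{2(b\gamma_X+a\gamma_T)}{a+b}
=\frac{a\,J}{8\pi^2(a+b)}\,,\qquad
J=\frac ba\,\sigma+ab+b^2-4g_B^2\,.
\end{equation}
There is a minimum at any scale where $J$ passes upward through zero.

Let a dot denote $16\pi^2d/d\ln\mu$. The one-loop equations are
\begin{align}
\dot a&=a(\hat\gamma_I+2\hat\gamma_X)\,,&
\dot b&=b(\hat\gamma_I+2\hat\gamma_T)\,,\nonumber\\
\dot g_B&=-4g_B^3\,,&
\dot\sigma&=2\sigma\hat\gamma_X+2\Xi\,.
\end{align}
Here $\Xi$ is a sum over the pairs $\bar QQ$ and $\bar FF$. Each term is the
squared coupling of the pair to $X$, times the sum of its two $\hat\gamma$'s.
At $J=0$ the terms in $\dot J$ proportional to $\hat\gamma_T$ add up to
$2(b^4-16g_B^4)$, and the $g_B^4$ cancels against the running of $g_B$. What
remains is
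\begin{equation}
\dot J=2b^4+b(a+b)(a^2+3b^2)+2ab\,(\sigma+a^2)+\frac{2b}{a}\,\Xi\,.
\label{Jdot}
\end{equation}
Only $\Xi$ can be negative. It is bounded below by its gauge part, which does
not depend on $a$ or $b$. Thus $\dot J>0$ once $a=b$ is large enough, and
Section 4.1 gives an example with $a=b\approx1.2$.

A transverse zero of $J$ persists under small changes of the ultraviolet
couplings, so no tuning is involved. Its position is set by logarithmic
running, and $\langle X\rangle/\Lambda$ is naturally exponentially large. This
establishes assumption ({\em iii}), with
\begin{equation}
\Lambda_F\sim\lambda\Lambda^2/\langle X\rangle\,.
\label{LF}
\end{equation}

\subsection{Gauge Mediation Sector}

As in Ref.~\cite{ACHM}, the superpartner masses must come from separate
messengers $\Phi,\bar\Phi$ in the ${\bf5}+\bar{\bf5}$. Any gauge mediation
sector with a small enough $F$ term will do. To show that no second scale is
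needed, we take
\begin{align}
W_{GM}={}&Y\left(\tfrac12c_1N^2-c_2\bar QQ\right)
+N\left(hPP'+h'\bar\Phi\Phi\right)\nonumber\\
&+S\left(\lambda'\bar QQ+\tfrac12\kappa P^2+\kappa'\bar\Phi\Phi\right),
\end{align}
where $Y,N,S,P,P'$ are singlets. The first term is borrowed from
Ref.~\cite{DDR}. The rest is an O'Raifeartaigh model with massive messengers,
of the type studied in Ref.~\cite{MN}.

Below the $Q$ threshold, $\bar QQ$ is replaced by $2\Lambda^2$. The fields $Y$
and $N$ become massive, with $\langle N\rangle=2\Lambda\sqrt{c_2/c_1}$. We are
left with $|F_S|=2\lambda'\Lambda^2$ and masses $m=h\langle N\rangle$ and
$m'=h'\langle N\rangle$.

Assume $\kappa F_S\ll m^2$, $\kappa'F_S\ll m'^2$ and $|\kappa S|\ll m$. The
one-loop K\"ahler potential of the Appendix, with a factor $1/2$ for the
Majorana fields $P,P'$, gives
\begin{equation}
V_S=|F_S|^2\left[\frac{\kappa^4|S|^2}{48\pi^2m^2}
+\frac{5\kappa'^2}{16\pi^2}\ln|m'+\kappa'S|^2\right]+\mbox{const}\,.
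\end{equation}
In terms of $z=\kappa'S/m'$, this is proportional to $|z|^2+w\ln|1+z|^2$, with
$w=15\kappa'^4m^2/\kappa^4m'^2$. For $w<1/4$ it is stationary at
$z=(\sqrt{1-4w}-1)/2$. The curvatures there are $2\mp2w/(1+z)^2$, and both are
positive.

For small $w$ we have ordinary gauge mediation \cite{DNNS}, with
$M_{mess}\simeq m'$ and $\Lambda_{GM}\simeq\kappa'F_S/m'$. The sfermions
acquire positive masses
$\tilde m^2=2\sum_aC_a(g_a^2/16\pi^2)^2\Lambda_{GM}^2$.

This sector disturbs the flavor sector only weakly. Loops of $Q$ mix $X$ with
$Y$ and $S$. The mixing is small for small $c_2$ and $\lambda'$, and the
tadpoles that it induces are suppressed by $\Lambda/\langle X\rangle$.

In addition, the vacuum energy $|F_S|^2$ acquires a dependence on $X$ and
$\vp$. This is proportional to $\lambda'^2$, so the nondegenerate minimum found
above survives for small $\lambda'/\lambda$. The leading $\vp$ dependence arises
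at three loops, because the FN thresholds shift the gauge couplings felt by the
messengers. Relative to the mass term in (\ref{pot}), it is of order
\begin{equation}
\left(\frac{M_{mess}\Lambda_{GM}}{M_F\Lambda_F}\right)^2
\frac{g^2}{16\pi^2}\ln^2\frac{M_F}{M_{mess}}\,.
\label{back}
\end{equation}
We require this to be small.

The complete superpotential is cubic, and every mass scale descends from
$\Lambda$. In place of (\ref{old}), the scales run in both directions:
\begin{equation}
\langle\vp\rangle\ \leftarrow\ M_F\ \leftarrow\ \Lambda\ \to\ M_{mess}\ \to\
\tilde m\,.
\end{equation}

\section{Phenomenology of a High Flavor Scale}

The values of $\epsilon$ in this section follow from the formulas above. The
dimensionful quantities and the rates are order-of-magnitude estimates, which
ignore wave function factors of order one.

\subsection{An Example}

Take the charges ${\bf10}$: $(2,1,0)$ and $\bar{\bf5}$: $(1,1,1)$, which give
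a familiar texture \cite{texture}. The heavy sector consists of three
${\bf10}+\overline{\bf10}$ and three ${\bf5}+\bar{\bf5}$. At $M_F$ we choose
\begin{equation}
\alpha=0.2\,,\qquad\beta_{\bar5}=0.2\,,\qquad\beta_{10}=0.1\,,\qquad g^2=1/2\,.
\end{equation}
The collective couplings are of order one: $\Tr AA^\dagger=1.8$ and
$\Tr BB^\dagger=0.9$.

From (\ref{eta}), $16\pi^2\eta=1.38$ for the $\bar{\bf5}$ links. It is $2.64$
for the two ${\bf10}$ links that end on a light field, and $2.60$ for the
third. Then $16\pi^2r=1.62$ and $q=0.633$, and (\ref{ratio}) gives
\begin{equation}
\epsilon_{\bar5}=0.13\,,\qquad\epsilon_{10}=0.064\,.
\end{equation}
Up to the Higgs couplings, the mass ratios are
\begin{equation}
m_u:m_c:m_t\sim\epsilon_{10}^4:\epsilon_{10}^2:1\,,\qquad
m_d:m_s:m_b\sim m_e:m_\mu:m_\tau\sim\epsilon_{10}^2:\epsilon_{10}:1\,,
\end{equation}
with $V_{us}\sim V_{cb}\sim\epsilon_{10}$ and $V_{ub}\sim\epsilon_{10}^2$. As
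usual for this texture, $V_{us}$ and the lightest masses need coefficients
that differ from one by factors of several, and by about ten for the electron.

In the supersymmetry breaking sector we take $\lambda^2=0.05$,
$a^2=b^2=1.5$ and $g_B^2=1.25$. Then $\sigma=2$ and $J=0$. With
$g_S^2\approx1.7$ we have $\Xi>-6.8$, so (\ref{Jdot}) gives $\dot J>19$. The
minimum exists, with $d^2\ln V_0/d(\ln|X|)^2>7\times10^{-4}$.

Finally we take $\Lambda=m=10^8$ GeV, $m'=10^7$ GeV, $\kappa=0.5$ and
$\lambda'=\kappa'=0.03$, for which $w\approx0.02$. We place the zero of $J$ at
$M_F=10^{13}$ GeV. The resulting scales, in GeV, are
\begin{center}
\begin{tabular}{ccccccc}
$M_F$ & $\langle\vp\rangle$ & $M_{mess}$ & $\Lambda_{GM}$ & $m_{\tilde q}$ &
$m_{\tilde e}$ & $\Lambda_F$\\ \hline
$10^{13}$ & $6\times10^{12}$ & $10^7$ & $2\times10^6$ & $2\times10^4$ &
$3\times10^3$ & 45
\end{tabular}
\end{center}
The correction (\ref{back}) is of order $10^{-3}$. At one loop the additional
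matter lowers $4\pi/g^2$ at the unification scale from about 25 to about 7, so
the gauge couplings stay perturbative up to that scale.

\subsection{The Flavor Changing Problem}

Integrating out a chain gives the light field a kinetic term
$Z_f=1+\epsilon^2+\ldots$, with $\epsilon^2\propto|\vp/X|^2$. Its Yukawa
couplings are proportional to $(\vp/X)^{n_i+n_j}$. Since $F_\vp/\vp$ is smaller
than $F_X/X$ by a loop factor, the flavor-dependent soft terms are
\begin{equation}
\delta\tilde m^2=-\Lambda_F^2\,\partial_L^2\ln Z_f\simeq-\epsilon^2\Lambda_F^2\,,
\qquad|A_{ij}|\simeq(n_i+n_j)\Lambda_F\,.
\label{soft}
\end{equation}
Both were identified in Ref.~\cite{ACHM}, where the dominant term was
$\delta\tilde m^2\sim\epsilon^2M_F^2/16\pi^2$. That term is absent here, because
the heavy multiplets are split only at order $\Lambda_FM_F$. By (\ref{LF}), the
terms (\ref{soft}) {\em decrease} when $M_F$ is raised at fixed $\Lambda$,
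while $\tilde m$ and $\epsilon$ change only logarithmically.

In the example, $\delta\tilde m^2/\tilde m^2$ is below $10^{-5}$ for sleptons
and $10^{-6}$ for squarks. The sfermions are not tachyonic, and meson mixing
gives no constraint. Four-fermion operators from the heavy generations are
suppressed by $1/M_F^2$ and are negligible.

The largest effects come from the trilinear terms. A bino loop gives a dipole
coefficient \cite{Endo}
\begin{equation}
{\cal A}\simeq\frac{g_Y^2}{32\pi^2}\,
\frac{M_1A}{m_{\tilde l}^2\,m_{\tilde e}^2}\,f_N\,.
\end{equation}
The loop function is $f_N\approx0.3$ for $M_1=2.5$ TeV, $m_{\tilde l}=6$ TeV and
$m_{\tilde e}=3$ TeV. With an off-diagonal $A\lesssim\Lambda_F$ we estimate
$B(\mu\to e\gamma)\lesssim10^{-15}$, compared with the limit
$1.5\times10^{-13}$ \cite{MEG}. With $A=3\Lambda_F$ and a maximal phase, the
electron dipole moment is $d_e=e\,m_e{\cal A}\sim10^{-30}\,e\,$cm. This is
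somewhat below the limit $4.1\times10^{-30}\,e\,$cm \cite{JILA}, and it is the
most sensitive test of the example.

\subsection{Light Fields, Gravity and Metastability}

A global U(1) was strongly disfavored in Ref.~\cite{ACHM} because of its
Nambu--Goldstone boson. Here that boson is acceptable. Its $s$--$d$ coupling is
suppressed by a scale above $10^{13}$ GeV, while $K\to\pi a$ requires
$1.1\times10^{12}$ GeV \cite{Ziegler}. The U(1) has a color anomaly, so the
boson is a flavored QCD axion \cite{flaxion}, with
$f_a=\sqrt2\langle\vp\rangle/12\sim10^{12}$ GeV. The radial flavon has a mass of
order $\sqrt{r/8\pi^2}\,\Lambda_F\approx0.5$ GeV, and its couplings are
suppressed by $1/\langle\vp\rangle$.

Supergravity adds a term linear in $X$, which lifts its phase. The size of
this term relative to $V_0$ is about $3\langle X\rangle/M_{Pl}\approx7\times10^{-5}$,
a tenth of the curvature found in Section 4.1. It therefore only shifts the
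minimum. This effect limits $\langle X\rangle$ to a few times $10^{14}$ GeV.
Planck-suppressed K\"ahler terms give the flavon a squared mass of order
$m_{3/2}^2$, which is less than $10^{-5}$ of the one in (\ref{pot}).

The vacuum is metastable. There are lower states in which the messengers or
the FN fields condense, and others far out along the sfermion flat directions.
We have demonstrated local stability only. The usual estimate of the bounce
action, $(\delta\phi)^4/\delta V$, is of order $10^4$ or more in each of these
directions, but we have not computed the lifetime.

\section{Conclusions}

When the field that breaks supersymmetry also sets the flavor scale, the
flavon potential fixes the expansion parameter to be the square root of an
anomalous dimension. We have given the result for a general FN sector in
(\ref{ratio}), and to all orders at a fixed point in (\ref{cft}). As in
Ref.~\cite{ACHM}, all masses come from one dynamical scale and the hierarchy is
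radiative. In contrast to that work, no flavon self-couplings are needed, the
size of the hierarchy is controlled by the standard model gauge couplings, and
the flavor scale can lie nine orders of magnitude above the superpartners.

A model in this framework must meet four conditions:

1) The flavon must couple only through the mixing terms $\vp\bar F\psi$.

2) These couplings must decrease toward the ultraviolet on average, so that
$r>0$. This requires roughly $\Tr BB^\dagger<4\sum_aC_ag_a^2$.

3) The quartic $q$ must be positive. This always holds for single links, and
it holds for chains of any length with nearly equal couplings.

4) The scales must satisfy
$M_{mess}\Lambda_{GM}/M_F\ll\Lambda_F\ll\tilde m$.

These replace the six conditions of Ref.~\cite{ACHM}. In particular, the
restrictions found there on continuous flavor groups, on large $\tan\beta$ and
on the powers of $\vp$ in the light $2\times2$ blocks no longer apply.

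Several problems remain. With more than one link, $\epsilon$ depends on ratios
of Yukawa couplings, and the coefficients of the mass matrices are free. The
superpotential of Sections 3.5 and 3.6 is stable under renormalization, but it
is not the most general one allowed by its symmetries, and our example uses
two couplings as small as $0.03$. We have assumed that Planck-suppressed
superpotential terms do not lift the $X$ and $\vp$ directions. We have also not
addressed the $\mu$ term or the cosmology of the light scalars.

\appendix
\section{One-Loop Integrals}

For a Dirac mass matrix ${\cal M}=XA+\vp B$, the one-loop K\"ahler potential is
\cite{Kahler}
\begin{equation}
K^{(1)}=-\frac1{16\pi^2}\Tr{\cal MM}^\dagger
\left(\ln\frac{{\cal MM}^\dagger}{\mu^2}-1\right)
=\frac1{16\pi^2}\int_0^\infty ds\,\ln\det(s+{\cal MM}^\dagger)\,.
\end{equation}
The second form holds up to divergent terms that are constant or quadratic in
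the fields. We need the term of order $|\vp|^4$, which is finite. We set $X=1$
and restore it by dimensional analysis.

Up to a power of $s$, the determinant equals that of
\begin{equation}
\begin{pmatrix}\sqrt s&-{\cal M}\\{\cal M}^\dagger&\sqrt s\end{pmatrix}
=D_0+D_1\,,
\end{equation}
where $D_1$ is the part linear in $\vp$ and $\vp^*$. Using $GA=A\tilde G$, one
finds
\begin{equation}
D_0^{-1}D_1=\begin{pmatrix}\vp^*\,GAB^\dagger&-\vp\sqrt s\,GB\\
\vp^*\sqrt s\,\tilde GB^\dagger&\vp\,A^\dagger GB\end{pmatrix}
\equiv\begin{pmatrix}R_{11}&R_{12}\\R_{21}&R_{22}\end{pmatrix}.
\end{equation}
The fourth-order term in $\ln\det$ is $-\frac14\Tr(D_0^{-1}D_1)^4$. By the
flavor symmetry, only terms with two powers of $\vp$ and two of $\vp^*$
survive. These are
\begin{align}
-\tfrac12\Tr(R_{12}R_{21})^2&=-\tfrac12|\vp|^4s^2\,\Tr(GB\tilde GB^\dagger)^2\,,
\nonumber\\
-\Tr R_{11}R_{12}R_{22}R_{21}&=|\vp|^4s\,\Tr(GE\tilde GE^\dagger)\,.
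\end{align}
Hence $K^{(1)}\supset-q|\vp|^4/32\pi^2|X|^2$, with $q$ given by (\ref{q}). The
integral converges at large $s$, and also at small $s$ because $G$ and
$s\tilde G$ are bounded. The same difference of two positive terms appears in
Shih's formula for the mass of a pseudo-modulus \cite{Shih}.

For the chain (\ref{chain}), the matrices $G$, $\tilde G$ and
$B\tilde GB^\dagger$ are diagonal, and $E$ connects $\bar F_k$ to $F_{k+2}$.
Defining
\begin{equation}
w_k=\frac{\beta_k^2\,s}{(s+\alpha_k^2)(s+\alpha_{k+1}^2)}\,,\qquad
\alpha_{n+1}=0\,,
\end{equation}
we obtain
\begin{equation}
q=d\int_0^\infty ds\left[\sum_{k=1}^nw_k^2
-2\sum_{k=1}^{n-1}\frac{\alpha_{k+1}^2}{s}\,w_kw_{k+1}\right].
\end{equation}
For equal couplings we scale out $\beta^4/\alpha^2$. Then $w_n=1/(s+1)$, and
$w_k=s/(s+1)^2$ for $k<n$. The integrals needed are
\begin{equation}
\int_0^\infty\!\frac{ds}{(s+1)^2}=1\,,\quad
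\int_0^\infty\!\frac{s^2\,ds}{(s+1)^4}=\frac13\,,\quad
\int_0^\infty\!\frac{s\,ds}{(s+1)^4}=\frac16\,,\quad
\int_0^\infty\!\frac{ds}{(s+1)^3}=\frac12\,.
\end{equation}
They give $\omega_1=1$ and, for $n\ge2$,
\begin{equation}
\omega_n=1+\frac{n-1}3-2\left(\frac{n-2}6+\frac12\right)=\frac13\,,
\end{equation}
which is Eq.~(\ref{omega}).

As a check, a single link has one heavy mass,
$|\alpha X|^2(1+\epsilon^2)$, and its one-loop potential can be written down
for all $\epsilon$:
\begin{equation}
V^{(1)}=\frac{d\,M_F^2\Lambda_F^2}{16\pi^2}
\left[\ln(1+\epsilon^2)-\frac{\epsilon^2}{1+\epsilon^2}\right]
=\frac{d\,M_F^2\Lambda_F^2}{32\pi^2}\left[\epsilon^4+O(\epsilon^6)\right].
\end{equation}
There is no $\epsilon^2$ term, and the $\epsilon^4$ term agrees with
(\ref{pot}).

\end{document}
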